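# Link diagrams that are highly twisted only where they fail to alternate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a connected, prime, twist-reduced link diagram with at least two twist regions. We prove that the link is hyperbolic if every non-alternating edge of $D$ joins two twist regions with at least three crossings each. Nothing is required of the other twist regions. This contains both Menasco's theorem on alternating links and the theorem of Lazarovich, Moriah and Pinsky on 3-highly twisted diagrams, and it gives the common generalization which the latter authors predicted.

## 1. Introduction

Let $D\subset S^2$ be a connected diagram of a link $L\subset S^3$. It is *prime* if every simple closed curve meeting it transversally in two points bounds a disc without crossings. A *twist region* is a maximal chain of bigons, or a crossing that lies on no bigon. As usual, twist regions are required to alternate. The diagram is *twist-reduced* if any two crossings with a common pair of opposite regions lie in one twist region. An edge is *non-alternating* if it is over at both endpoints or under at both. A twist region is *long* if it has at least three crossings, and *short* otherwise.

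For prime, twist-reduced diagrams with at least two twist regions, hyperbolicity was known in two opposite situations:

* $D$ is alternating (Menasco [Me]).
* Every twist region is long (Lazarovich–Moriah–Pinsky [LMP]). This improved the bound of six crossings due to Futer and Purcell [FP].

Other criteria cover arborescent links [BS1, FG], certain semi-adequate diagrams [FKP, Gi], and raccoon diagrams with a ring [RT]. To my knowledge, none covers both situations above. In the introduction to the arXiv version of [LMP], the authors state their belief that their hypothesis can be weakened so as to include all alternating links and to allow some short twist regions. We prove this.

**Theorem.** *Let $D$ be a connected, prime, twist-reduced diagram of $L$ with at least two twist regions. Suppose that*

**(H)** *both endpoints of every non-alternating edge lie in long twist regions.*

*Then $L$ is hyperbolic.*

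For example, start with an alternating basic polyhedron and any set $U$ of its crossings. Replace the crossings of $U$ by long twist regions of either handedness, and their other neighbours by long twist regions of the original handedness. All remaining crossings may stay single.

One long endpoint is not enough in (H). The pretzel links $P(-2,3,3)$, $P(-2,4,4)$ and $P(3,3,3,-1)$ are not hyperbolic [FG], although each non-alternating edge of their standard diagrams has a long endpoint.

Sections 3 and 4 cut $D$ along Conway circles and exclude essential spheres and tori. Section 5 excludes the remaining Seifert fibred exteriors by showing that the link group has trivial centre.

The normal position of surfaces is modelled on [Me], and the Euler characteristic counts on [La, FP, LMP, We]. The idea of moving the positive contribution of a two-sided disc to neighbouring discs that pass through a long twist region comes from [LMP]. We do not use the theorem of [LMP].

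Throughout, $D$ satisfies the hypotheses of the Theorem.

## 2. Preliminaries

### 2.1 Signs, slopes and segments

Colour the regions of $D$ in checkerboard fashion. This gives each crossing a sign, and an edge alternates exactly when its endpoints have the same sign. So (H) says that *an edge with an endpoint in a short twist region joins crossings of the same sign*. Since $D$ is prime, two regions share at most one edge.

A *Conway circle* is a simple closed curve that crosses four edges and passes through four distinct regions. Let $R$ be a disc bounded by one, drawn with its black regions at the top and bottom. The four edges leaving $R$ are its *legs*. The sign of a leg is the sign of its endpoint in $R$. Let $B_R$ be the ball with equatorial disc $R$, and let $\Sigma_R=\partial B_R$.

A curve on $\Sigma_R$ is *essential* if it separates two points of $L$ from the other two. It has a slope in $\mathbb Q\cup\{\infty\}$. We normalize so that the disc separating the strands of a horizontal row of $c$ crossings of sign $\varepsilon$ has boundary slope $\varepsilon c$. Seen from the complementary disc, a slope changes sign.

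Write the slope as $\varepsilon p/q$ or $\varepsilon q/p$, with $p\ge q\ge0$ coprime. The curve has *type* $(p,q)$ and, if $q>0$, *sign* $\varepsilon$. We always realize it as a geodesic on the flat pillowcase.

The curve crosses the equator $p$ times in each of two opposite regions, its *sides*, and $q$ times in each of the other two, its *caps*. The equator cuts it into *segments*, whose *levels* are alternately upper and lower. A segment from side to side is a *straight*. A segment from a side to a cap is a *corner*, and we say that it *crosses* the leg between those regions. Drawing the curve as a line in the plane shows the following.

* **(C1)** There are $4q$ corners. They form $2q$ consecutive *pairs*, one for each point in a cap. There are $2(p-q)$ straights, with $\lfloor p/q\rfloor-1$ or $\lceil p/q\rceil-1$ of them between successive pairs.
* **(C2)** Consecutive corners cross different legs.
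* **(C3)** Each leg is crossed by $q$ corners. They are upper exactly when a single crossing of sign $\varepsilon$ placed in $R$ would have its understrand on that leg.

When disjoint discs are viewed as vertices of a 4-valent graph, (C3) gives:

* **(C4)** Two corners of the same level lie on curves of opposite signs if they cross one edge from its two endpoints. The same holds if they cross two adjacent edges of a vertex from the far endpoints.

### 2.2 Decomposing the diagram

We use the canonical decomposition of Conway and Bonahon–Siebenmann; see [BS1] and [QW, Theorem 1]. It is Tutte's decomposition [Tu] of the Tait graph. A family of disjoint Conway circles cuts $S^2$ into *pieces*. The *vertices* of a piece are its crossings and its complementary discs. Each piece is of one of two kinds.

* A *band* has at least three vertices in a cycle, with consecutive vertices joined by two edges. It is horizontal (slopes add) or vertical (reciprocal slopes add). Adjacent bands have different directions.
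* A *polyhedron* becomes, on collapsing its vertices to points, the medial graph $G$ of a simple 3-connected plane graph.

As $D$ is twist-reduced, the crossings of a band, if any, are consecutive and form one twist region. A crossing of a polyhedron is a twist region by itself.

The graph $G$ has the following standard properties.

* **(G1)** $G$ is simple, and two regions share at most one edge.
* **(G2)** A closed walk across four edges, through four distinct regions, crosses the four edges at one vertex.
* **(G3)** No two vertices have a common pair of opposite regions. If $a,b$ are opposite at $v$, the only regions adjacent to both are the other two regions at $v$.

A *branch* is a disc bounded by a circle of the family, or a small disc around a crossing of a polyhedron. It is *rational* if it is a single crossing, or if all its pieces are bands with at most two boundary circles.

A rational branch consists of twist regions $T_1,\dots,T_n$, listed from the outside in, with signed crossing numbers $a_1,\dots,a_n$. Here $|a_n|\ge2$ unless the branch is a single crossing. Its slope is $x_1^{\pm1}$, where $x_n=a_n$ and $x_i=a_i+1/x_{i+1}$. The type and sign of the branch are those of this slope. The two legs bordering one of its caps both start at $T_1$.

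An edge joins $T_i$ to $T_{i+1}$. So (H) gives the hypothesis of the next lemma.

**Lemma 1.** *Let $a_1,\dots,a_n$ be nonzero integers such that $a_ia_{i+1}<0$ implies $|a_i|,|a_{i+1}|\ge3$. Let $x_n=a_n+t$, where $t$ is zero or has the sign of $a_n$, and let $x_i=a_i+1/x_{i+1}$. Then $x_i$ has the sign of $a_i$. Moreover $|x_i|>2$ if $|a_i|\ge3$, and $|x_i|>\min(|a_i|,2)$ if $i<n$.*

*Proof.* Use downward induction. If $a_ia_{i+1}>0$, then $|x_i|>|a_i|$. Otherwise $|x_{i+1}|>2$, so $x_i$ is within $1/2$ of $a_i$, and $|a_i|\ge3$. ∎

Thus a rational branch has the sign of $T_1$, and its type satisfies $p/q=|x_1|$. Call it *light* if all its twist regions are short, and *heavy* otherwise. Call it *mixed* if it has crossings of both signs. By (H), light branches are not mixed, and two light branches joined by an edge have the same sign.

**Lemma 2.** *A rational branch with $q=1$ is a single twist region. A heavy rational branch satisfies one of the following:*

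1. $p\ge3q$;
2. *$q\ge3$ and the branch is not mixed;*
3. $q\ge5$;
4. *$(p,q)=(8,3)$ or $(11,4)$.*

*Proof.* Write $|x_i|=p_i/p_{i+1}$ in lowest terms. Unless the branch is one crossing, Lemma 1 gives $p=p_1>p_2>\dots>p_{n+1}=1$, with $q=p_2$. So $q=1$ forces $n=1$.

Suppose the branch is heavy and $p<3q$. Then $q\neq1$. If $q=2$, then $n=2$ and $|a_2|=2$. So $T_1$ is long and has the sign of $T_2$, giving $p>3q$. Hence $q\ge3$.

Suppose also that $a_ia_{i+1}<0$ and $q\le4$. Then $p_{i+1}\ge3$ and $p_i>2p_{i+1}$, so $i=1$. Since $|x_2|>2$ has numerator $q\le4$, it equals $q$. Therefore $p/q=3-1/q$. ∎

### 2.3 Topological conventions and quoted results

Let $N\subset S^3$ be bounded by spheres $\Sigma_R$, or let $N=S^3$. Call $N$ *prime* if:

* every sphere in $N$ meeting $L$ in zero or two points bounds a ball in $N$ that meets $L$ in the empty set or an unknotted arc, and
* no essential curve on $\partial N$ bounds a disc in $N\setminus L$.

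An *essential torus* is a torus in $N\setminus L$ with no compressing disc in $N$ meeting $L$ at most once. An *essential annulus* is an incompressible annulus in $N\setminus L$ that has essential boundary curves and is not parallel into $\partial N\setminus L$. These are the usual notions for the orbifold with cone angle $\pi$ along $L$.

The standard innermost disc argument gives the following.

**Gluing.** If spheres $\Sigma_R$ cut $N$ into prime parts, then $N$ is prime. Any essential torus or annulus of $N$ can be isotoped so that it either lies in one part, where it is essential, or is cut into essential annuli.

We also quote four results.

* **(Q1)** An irreducible link exterior in which every incompressible torus is boundary parallel is hyperbolic or Seifert fibred [Th].
* **(Q2)** The two-bridge link with fraction $p/q$, where $p\ge2$, is hyperbolic unless $q\equiv\pm1\pmod p$ [Me].
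* **(Q3)** Suppose a Montesinos link with $k\ge3$ non-integral slopes $s_i$ and an integral tangle $a$ is not hyperbolic. Then, up to mirror image, $s_i\equiv1/p_i\pmod1$ for integers $p_i\ge2$, and $a+\sum s_i=\sum1/p_i-m$, where $(k,m)=(3,1)$ or $(4,2)$ [Oe, BS1, FG].
* **(Q4)** In an irreducible Seifert fibred 3-manifold or 3-orbifold, an essential two-sided surface is isotopic to a vertical or a horizontal one. For orbifolds this is the verticalization theorem of [BS2].

## 3. Surfaces in a polyhedron

Fix a polyhedron with graph $G$. Declare some of its vertices that are rational branches to be *filled*, and all other vertices *open*. Let $N$ be $S^3$ minus the interiors of the balls at the open vertices.

**Proposition 3.** *$N$ is prime and contains no essential torus.*

*Suppose an essential annulus has a boundary curve at the open vertex $o$. Then this curve has type $(1,1)$. If its sign, seen from $o$, is $-\varepsilon$, then two opposite neighbours of $o$ are light filled vertices of sign $\varepsilon$. If both boundary curves lie at $o$, this holds for all four neighbours.*

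*Proof.* If $N$ is not prime, let $F$ be a surface showing this: a sphere missing $L$ if possible, otherwise a twice-punctured sphere if possible, and otherwise a disc. Call all such surfaces of the same kind *admissible*. If $N$ is prime, let $F$ be a given essential torus or annulus, and call the surfaces isotopic to it admissible.

### Step 1. Normal position

A filled ball is a regular neighbourhood of an arc joining its two strands. So we may assume that $F$ meets it in parallel copies of the disc separating the strands. Call these discs *cells*. The boundaries of the cells and the components of $\partial F$ are the *curves* of $F$. Position them as in §2.1.

The sphere $S^2$ cuts the complement of all the vertex balls into two balls $Q^\pm$, whose interiors miss $L$. The components of $F\cap Q^\pm$ are the *faces*. Choose an admissible $F$ that minimizes first the number of cells and then the number of boundary circles of faces.

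The surface $F$ cannot lie in $Q^\pm$. Every face is a disc, since compressing a face inside $Q^\pm$ would split $F$ into two components, one of them admissible and simpler. We claim also:

**(N)** *No face has two segments at the same vertex.*

Suppose an upper face has two segments at $v$; the lower case is the same. The upper segments at $v$ are parallel, and a diagonal of the upper hemisphere crosses each once. Among pairs of them lying in a common face, take a pair closest along the diagonal. They are adjacent, because the face boundaries are disjoint circles in the sphere $\partial Q^+$.

The subarc $\alpha$ of the diagonal between them, together with an arc in the face, bounds a disc $\Delta\subset Q^+$ whose interior misses $F$. There are two cases.

*The arc $\alpha$ spans an annulus between two curves.* If $v$ is filled, an isotopy across $\Delta$ joins two cells into a disc that can be pushed out of $B_v$. If $v$ is open, $F$ is a boundary compressible annulus, hence boundary parallel. Both are contradictions.

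*The arc $\alpha$ separates the two punctures in a disc bounded by one curve.* If $v$ is open, the arc $\Delta\cap F$ is parallel in $F$ into $\partial F$. This makes a meridian null-homotopic in $S^3\setminus L$, which is absurd. If $v$ is filled, the isotopy turns a cell into a tube around a strand, so $F$ has a compressing disc meeting $L$ once. This is excluded by definition for tori, and by linking numbers mod 2 for unpunctured spheres, discs and annuli. A twice-punctured sphere compresses to two twice-punctured spheres with fewer cells, one of which is admissible. This proves (N).

The boundary of a face is a closed walk through regions of $G$. Its steps are segments and points of $F\cap L$. Put
$$d=\#\text{corners}+\#\text{points of }F\cap L+2\,\#\text{straights}.$$
The colouring shows that $d$ is even.

Suppose $d\le2$. If the face has no segment, $F$ is an inessential sphere made of two faces. If it has exactly one segment, the face across the rest of its boundary violates (N). So it consists of two corners, crossing one edge from its two endpoints. Call such a face a *digon*.

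By (C4), the two curves of a digon have opposite signs. Hence they are not both boundaries of light cells. Two consecutive corners of a curve cannot both lie in digons, since by (C2) this would give a double edge in $G$. So a curve has at most $2q$ digon corners.

### Step 2. Counting

Let $\chi^o(F)=\chi(F)-\frac12|F\cap L|$. We have
$$\chi(F)=\#\text{cells}+\#\text{faces}-\tfrac12\#\text{segments}.$$
Each point of $F\cap L$ lies on two faces, and each curve has $4q$ corners. Therefore
$$-4\chi^o(F)=\sum_{\text{faces}}(d-4)+\sum_{\text{cells}}(4q-4)+\sum_{\text{curves of }\partial F}4q.\tag{1}$$
Regard the summands as charges, and redistribute them by two rules.

1. A digon takes $1$ from each of its two curves. If one curve bounds a light cell, the digon instead takes $2$ from the other curve.
2. Call a corner *supported* if the next two segments in one direction along its curve are straights. If a supported corner of a cell lies in a digon, put a *token* on the adjacent straight. The cell takes $1$ from the face containing that straight.

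Digons now have charge $0$. Only heavy cells carry tokens, since a light branch has $p<3q$ or is a twist region with at most two crossings. A straight carries at most one token.

*Other faces.* We first observe:

**(O)** *If a straight $\sigma$ is next to a digon corner on its curve, then its face has $d\ge6$.*

Let $\sigma$ lie at $v$, and let the digon cross the edge $vw$. If $d=4$, then by (N) and (G3) the face has two further steps, both crossing edges at $v$. One of them is the segment at $w$ following the digon corner. By (C2) it crosses an edge at $w$ other than $vw$. This contradicts the simplicity of $G$, and proves (O).

So a face with $k\ge1$ tokens has $d\ge\max(6,2k)$. Its charge $d-4-k$ is non-negative unless it consists of three straights, all with tokens.

In a face of three straights, each of the three connecting arcs meets two straights. So the number of incidences between straights and arcs bordering digons is even. A straight with a token has exactly one such incidence. Thus the exceptional case does not occur.

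*Light cells* have charge $4q-4\ge0$.

*Boundary curves* have non-negative charge. It is zero exactly when the curve has $2q$ digons, all shared with light cells.

*Heavy cells* have charge $4q-4-u-\ell$. Here $u\le2q$ counts unsupported digon corners, and $\ell$ counts digons shared with light cells.

A digon shared with a light cell crosses a leg whose sign, by (H), is opposite to that of the heavy branch. So the branch is mixed, and the leg does not start at $T_1$. All such legs border one cap, and there are $q$ pairs of corners at that cap. Hence $\ell\le q$, and $\ell=0$ if the branch is not mixed. The cases of Lemma 2 give:

| Case | Bounds | Charge |
|---|---|---|
| $q=1$ | $u=\ell=0$ | $0$ |
| $p\ge3q$, $q\ge2$ | $u=0$ | $\ge3q-4>0$ |
| not mixed, $q\ge3$ | $\ell=0$ | $\ge2q-4>0$ |
| $q\ge5$ | $u\le 2q$, $\ell\le q$ | $\ge q-4>0$ |
| $(8,3)$ or $(11,4)$ | $u\le4$ | $\ge3q-8>0$ |

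In the last case, (C1) shows that exactly two gaps between pairs contain a single straight, and all others contain two.

All charges are non-negative, so $\chi^o(F)\le0$. Hence **$N$ is prime**. From now on $F$ is a torus or an annulus, and every charge is zero. In particular, every cell has $q=1$, so its vertex is a single twist region.

### Step 3. The case of equality

Let $\sigma$ be a straight without a token, at a vertex $v$. By parity, (N) and (G3), the rest of its face is one of the following.

* **(A)** Two corners. By (G3) and (N), they cross the two edges $vw,vw'$ bordering one cap at $v$, and they lie at $w$ and $w'$. Their curves have opposite signs by (C4).
* **(B)** Two straights with tokens, at vertices $w$ and $w'$.

In case (B), suppose that $\sigma$ is next to another straight on its curve. The incidence count of Step 2 then shows that both tokens come from one digon, which crosses an edge $ww'$. One region along this edge is the common side of the two straights. The other is a cap at both $w$ and $w'$, so it is adjacent to both sides of $\sigma$. By (G3) it is a cap at $v$. So here too $w,w'$ are the neighbours of $v$ along one cap, and their curves have opposite signs.

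**(a) Of two consecutive straights on a curve, at least one has a token.**

Suppose not. The arc of $F\cap S^2$ between their faces ends at a neighbour $w$ of $v$. This determines the cap and $w'$ for both faces.

* If both faces have type (A), two consecutive corners at $w$ cross $vw$. This contradicts (C2).
* If the types are (A) and (B), a straight with a token lies between two corners. This contradicts rule 2.
* If both have type (B), cells at $w$ cross $ww'$ at both levels. This contradicts (C3).

**(b) The boundary curves.**

Consider a boundary curve at $o$. It has no tokens, so $q\ge1$ by (a). Each pair of its corners contains exactly one digon corner, and digon corners are not consecutive.

If $p>q$, then each maximal string of corners begins or ends with a digon corner. The face of the adjacent straight is not of type (A), by (O). It is not of type (B), because it contains a segment of a light cell. So $p=q=1$.

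Thus the curve, of sign $-\varepsilon$, has two opposite digon corners. They are shared with light cells of sign $\varepsilon$ at opposite neighbours $z,z'$ of $o$.

Let $o',o''$ be the other two neighbours. Consider the face containing the corner across $oo'$. The two adjacent segments lie at $z$ and $z'$, and have no tokens. Neither is a straight, for then the face would have type (A), and $oo'$ would be an edge at $z$ or $z'$. Since its charge is zero and $d$ is even, the face consists of four corners.

Its regions are distinct by (G1), so it surrounds a vertex by (G2). That vertex is not $o$, by (C2), so it is $o'$. The same holds for $o''$. In particular, no face contains both a boundary segment and a straight.

**(c) There are no heavy cells.**

A heavy cell has type $(c,1)$ with $c\ge3$, so it has two rows of $c-1$ straights. By (a), each row contains a token. The cell has at most two digon corners, one in each pair. So each row has exactly one token, on its first or last straight, and (a) forces $c=3$.

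Number the eight segments cyclically so that $0,3,4,7$ are corners. Up to symmetry, the digon corners are $0,4$ and the tokens lie on $1,5$. Call the level of the even segments the *level of the cell*. Every segment of that level is a digon corner or a straight without a token.

All cells at a heavy vertex $v$ have the same level. Otherwise all four edges at $v$ would be crossed by digons, which by Step 2 involve no boundary curve. All four neighbours would then be filled, with sign opposite to that of $v$. But the face of segment $2$ contains segments of cells of opposite signs at two neighbours.

Now take a heavy cell of level $\lambda$ at $v$. The face of its segment $2$ has level $\lambda$. It contains segments at the two neighbours $w,w'$ along one cap. One of the edges $vw,vw'$, say $vw$, is crossed by a digon corner of our cell. By (H), $w$ is heavy, and this digon shows that its cells have level $\lambda$. But the segment at $w$ in our face is a corner outside a digon or a straight with a token. This contradiction proves (c).

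### Step 4. Conclusion

*Suppose $F$ is a torus.* All cells are light, so there are no digons or tokens, and every face has $d=4$. Adjacent light vertices have the same sign. This excludes type (A), so there are no straights. By (C4), it also prevents two corners of a face from crossing the same edge. So every face has four corners, crossing the four edges at a vertex $v$.

None of these corners lies at $v$. Otherwise, by (N), the corner on the opposite edge would lie at the far endpoint. By (C3) and (C4), that endpoint and $v$ would have opposite signs.

Consider an arc of $F\cap S^2$ joining cells at $z$ and $z'$. The two faces along it show that its region is a quadrilateral with opposite vertices $z,z'$. Every adjacent region meets $z$ or $z'$, so it too contains such an arc. Hence all regions of the 4-valent graph $G$ are quadrilaterals. This contradicts $\chi(S^2)=2$.

*Suppose $F$ is an annulus with both boundary curves at $o$.* By (b), the four regions at $o$ are triangles. Applying (G1) and (G2) just outside the cycle $z,o',z',o''$ shows that $G$ is the octahedron. Let $w$ be its sixth vertex.

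The face around $o'$ has a corner crossing $o'w$, and this corner belongs to a light cell. If it lay at $w$, then (C4) would give opposite signs to the adjacent light vertices $z$ and $w$. So it lies at $o'$. Thus $o'$ is light and filled, and it has the sign of its neighbour $z$. The same holds for $o''$. ∎

## 4. Assembling the pieces

The next lemma is essentially standard.

**Lemma 4.** *Take a band with at least three boundary circles. Fill some, but not all, of its complementary discs, all filled ones being rational branches. Let $N$ be the complement of the remaining balls. Then $N$ is prime and has no essential torus. For an essential annulus in $N$, one of the following holds.*

1. *It joins two different boundary spheres, with slope $0$ or $\infty$.*
2. *There is one boundary sphere, and there are two filled branches, each a twist region with two crossings. All crossings in $N$ have one sign $\varepsilon$. The boundary slope, seen from $N$, is finite and nonzero with sign $\varepsilon$.*

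*Proof.* We may assume the band is horizontal. The filled branches have slopes $\pm q_i/p_i$ with $p_i\ge2$.

The orbifold $(N,L\cap N)$ has the Montesinos fibration. Its base is a polygon with mirror edges, a corner of order $p_i$ for each filled branch, and a boundary edge for each boundary sphere. The fibre slope is $\infty$. The double branched cover is Seifert fibred over a planar orbifold with at least three holes and cone points in total. It is irreducible with incompressible boundary, so $N$ is prime.

Apply (Q4). Fibres over the mirrors meet $L$. So a vertical surface missing $L$ lies over a curve or arc avoiding the mirrors. It is inessential unless it lies over an arc joining different boundary edges.

A horizontal annulus requires a base of Euler characteristic zero. This means one boundary sphere and exactly two filled branches, with $p_1=p_2=2$. These branches and the twist region of the band, if present, form a row. All have one sign $\varepsilon$, by (H). The boundary slope is the sum of their slopes, so it has sign $\varepsilon$. ∎

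Call a piece *large* if it is a polyhedron or a band with at least three boundary circles.

**Proposition 5.** *Let $R$ be a branch that is not rational.*

1. *$B_R$ is prime and contains no essential torus.*
2. *An essential annulus in $B_R$ has slope $s\ne0,\infty$. Either all four legs of $R$ have the sign of $s$, or the outermost piece of $R$ is a band with two boundary circles whose crossings have the sign of $s$.*
3. *Let $N$ be obtained from a large piece as in Proposition 3 or Lemma 4, with $R$ as an unfilled vertex. Then essential annuli in $N$ and in $B_R$ cannot share a boundary curve.*

*Proof.* We first show that (2) implies (3). Suppose a shared curve has slope $s$, seen from $R$.

If the piece is a polyhedron, two opposite legs of $R$ lead to light vertices whose sign is opposite to that of $s$. By (2), two adjacent legs have the sign of $s$. One leg is of both kinds, contradicting (H).

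If the piece is a band, say horizontal, we are in case (2) of Lemma 4. Both left legs or both right legs of $R$ lead to a short twist region whose sign is opposite to that of $s$. If the outermost piece of $R$ is a band, it is vertical. So by (2), at least one left leg and one right leg have the sign of $s$. This again contradicts (H).

We prove (1) and (2) by induction on the number of pieces in $R$. Remove outer bands with two boundary circles until a branch $R_0$ with a large outermost piece remains. Let their twist regions be $T_1,\dots,T_n$, where $n\ge0$. The tangles of $R$ and $R_0$ are homeomorphic.

Let $N$ be $B_{R_0}$ minus the balls of the non-rational inner branches of that large piece. By Proposition 3, Lemma 4, induction and gluing, $B_{R_0}$ is prime. Statement (3) for the inner branches shows that it has no essential torus, and that any essential annulus can be isotoped into $N$.

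Such an annulus has both boundary curves on $\Sigma_{R_0}$. By Proposition 3 or Lemma 4, its slope seen from $R_0$ is finite and nonzero, of some sign $\varepsilon$, and all four legs of $R_0$ have sign $\varepsilon$. This proves (2) if $n=0$.

If $n\ge1$, then $T_n$ is joined to a short twist region of $R_0$. In the polyhedral case, all four legs start at short twist regions. In the band case, $T_n$ is joined to both ends of the row, and at least one end is short. So $T_n$ has sign $\varepsilon$. Lemma 1, with $t$ of sign $\varepsilon$, shows that $s$ is finite and nonzero with the sign of $T_1$. ∎

**Proposition 6.** *Either $L$ is hyperbolic, or its exterior is Seifert fibred and $D$ has a polyhedral piece.*

*Proof.* There are three cases.

*No piece is large.* Then $D$ is a two-bridge diagram with $n\ge2$ and $|a_1|,|a_n|\ge2$. By Lemma 1 its fraction satisfies $2\le q<p/2$. So $L$ is hyperbolic by (Q2).

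*Some large band has only rational branches.* We may assume it is horizontal. Then $L$ is a Montesinos link with $0<|s_i|<1$. Suppose it is not hyperbolic, and apply (Q3). After mirroring if necessary, each $s_i$ is $1/p_i$ or $-(p_i-1)/p_i$.

If $s_i=1/p_i$, the branch is a positive twist region, by Lemma 2. If $s_i=-(p_i-1)/p_i$, then $|x_1|\le2$, so the outer twist region of the branch is short and negative. That twist region is joined to both neighbours in the band.

If all $s_i$ are positive, then $a=-m\in\{-1,-2\}$, contradicting (H). If some $s_i$ is negative, apply (H) repeatedly around the band in both directions. It follows that all $s_i$ are negative and $a\le0$. Then $a+\sum s_i\le\sum1/p_i-k$, contradicting $m<k$.

*All other diagrams.* Choose a large piece and fill its rational branches. Proposition 3 or Lemma 4 applies. By Proposition 5 and gluing, $S^3$ is prime and has no essential torus, in the sense of §2.3.

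So the exterior is irreducible. A torus with a compressing disc meeting $L$ once compresses to a trivial twice-punctured sphere, and is therefore compressible or boundary parallel in the exterior. By (Q1), the exterior is hyperbolic or Seifert fibred.

If the chosen piece is a band, it has a non-rational branch $R$. Both sides of $\Sigma_R$ are prime. So $\Sigma_R$ gives an essential, separating, four-holed sphere in the exterior. In a Seifert fibration this surface would be horizontal, by (Q4).

The base of such a fibration is orientable, because $S^3$ contains no Klein bottle. So the fibres can be coherently oriented, and a connected two-sided horizontal surface is non-separating. Hence the exterior is not Seifert fibred in this case. ∎

## 5. The centre of the link group

In a Seifert fibred link exterior the base is orientable, so the regular fibre is a nontrivial central element. The following proposition therefore completes the proof of the Theorem.

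**Proposition 7.** *If $D$ has a polyhedral piece, then $\pi_1(S^3\setminus L)$ has trivial centre.*

### 5.1 Reduction to annuli

Collapse each twist region of $D$ to a vertex, obtaining a 4-valent graph $\Gamma$. In this section, regions and edges are those of $\Gamma$ unless stated otherwise. For a single crossing, either pair of opposite regions may be called its sides. Since $D$ is twist-reduced:

**(W)** *Distinct twist regions have distinct pairs of sides.*

Let $X$ be the following 2-complex. It has one vertex above $S^2$ and one below, and one edge through each region. For each twist region with $c$ crossings it has one 2-cell, attached along its curve of type $(c,1)$. This is the Dehn complex with its bigon edges erased, so $\pi_1X=\pi_1(S^3\setminus L)$.

Let $G$ be the graph of a polyhedral piece. It has $m\ge4$ black and $m'\ge4$ white regions, with $2(m+m')-4$ adjacent pairs. So it has $(m-2)(m'-2)\ge4$ pairs $\{r,s\}$ of non-adjacent regions of opposite colours. These regions are also non-adjacent in $\Gamma$. Each pair satisfies:

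**(R)** *No Conway circle that misses $r$ and $s$ separates them.*

Indeed, the black regions of $G$ are the branch vertices of a subdivided 3-connected graph in the black Tait graph. The circle meets only two black regions. So all black regions of $G$ that it misses lie on one side. The white region of the pair is adjacent to at least three black regions of $G$, so it lies on that side too.

Let $\gamma_{rs}$ be the loop in $X$ formed by the edges $r$ and $s$.

**Lemma 8.** *Any free homotopy in $X$ between nonzero powers of two such loops, possibly the same loop, can be deformed relative to its boundary into the 1-skeleton.*

The lemma implies Proposition 7, as follows. A central element $z$ gives a homotopy from $\gamma_{rs}$ to itself with track $z$. The loop $\gamma_{rs}$ is primitive in the free fundamental group of the 1-skeleton, so $z=\gamma_{rs}^i$ for some $i$. Likewise $z=\gamma_{r's'}^j$ for a different pair. If $z\ne1$, the lemma makes these two powers freely homotopic in the 1-skeleton, which is false.

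It remains to prove Lemma 8.

### 5.2 Pictures and tokens

Represent the homotopy by a picture on an annulus. It consists of disjoint *cells*, mapped to 2-cells of $X$, and disjoint *arcs*, possibly closed, labelled by regions. The complementary components are *faces*. Minimize first the number of cells and then the number of closed arcs. We must show that there are no cells.

The arcs cut the boundary of each cell into corners and straights. They cut the boundary of the annulus into *boundary segments*. Put
$$d=\#\text{corners}+2\,\#\text{straights}+2\,\#\text{boundary segments}.$$
Each cell has four corners, so counting the Euler characteristic gives
$$\sum_{\text{faces }f}\bigl(d(f)-4\chi(f)\bigr)=0.\tag{2}$$

An interior disc face has $d$ even and positive. If $d=2$, it is a *digon*, with two corners crossing one edge. These belong to different twist regions, since otherwise the two cells would cancel. By (C4) and (H), both twist regions are long.

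Call the two endpoints of a straight its *tips*. Each corner of a digon is next to a straight on its cell. Put a *primary token* on the tip of that straight which touches the corner.

Call an interior disc face with $d=4$ that receives a primary token a *rib*, following [LMP]. We move the token out of each rib, as follows.

Suppose the token lies on a cell $t$ at the twist region $T$. Let the other cell of the digon be $t'$, at $T'$. Let $T$ have sides $a,b$, and let the digon cross the edge between $a$ and the cap $x$ of $T$. By (W), the rib does not consist of two straights. So $a$ is a cap of $T'$, whose sides are $x$ and some region $y$. The rib consists of:

* a straight of $t$ from $b$ to $a$;
* a corner of $t'$ from $a$ to $y$;
* a corner from $y$ to $b$, on a cell $\zeta$ at a twist region $Z$.

The regions $a,x,b,y$ determine a Conway circle $C$ separating $T$ from $T'$.

We have $Z\ne T,T'$. Indeed, the rib and the digon have opposite levels. At the level of the rib, the corners at $T$ join $x$ to $b$ and $a$ to the other cap. Those at $T'$ join $a$ to $y$ and $x$ to the other cap. None joins $y$ to $b$.

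* If $Z$ is on the same side of $C$ as $T'$, move the token across the rib's arc labelled $b$, to the tip of the next straight of $t$.
* Otherwise, move it across the rib's arc labelled $y$, to the tip of the next straight of $t'$.

These straights exist because $T$ and $T'$ are long. A moved token is called *secondary*, and is no longer primary.

The two moves have a common description. A secondary token lies on a straight $\sigma$ from a region $g$ to a region $h$, at its $h$-tip. The circle $C$ passes through $g,h$ and two regions $k,k'$ of the other colour. It separates the twist region $V$ of $\sigma$ from $Z$ and from a long twist region $V'\neq Z$. The twist region $V'$ has cap $g$ and sides $k,k'$, and the corner of $\zeta$ in the rib joins $h$ to $k$.

Call a region *inner*, for this token, if it lies entirely on the $V'$-side of $C$. Let $\tau$ be the segment of $\zeta$ that follows $\sigma$ in its face.

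* **(S1)** *No edge or straight joins $g$ to an inner region.* The only vertex of $g$ on that side of $C$ is $V'$, and $g$ is a cap of $V'$.
* **(S2)** *The segment $\tau$ leads from $h$ to an inner region.* If $\tau$ is a straight, it cannot lead to $g$, by (W). If it is a corner, it leads to the side of $Z$ opposite $k$. This is not $k'$, again by (W).

Call a tip *free* if it has no token. The following properties are immediate from the construction.

* **(T1)** A tip has at most one token.
* **(T2)** If one tip of a straight is primary, the other tip touches a straight of the same cell. In particular, it is not primary.
* **(T3)** Where two straights are consecutive in a face, the two tips between them are both primary, or one is secondary and the other free, or both are free. If the straights belong to the same twist region, both tips are free.
* **(T4)** If a corner lies in its face between two tips with tokens, both tokens are secondary.

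For (T4), the cell of that corner has three consecutive corners. So it belongs to a single crossing and meets no digon.

Define the *weight* of a face by
$$w=d-\#\text{tokens}=\#\text{corners}+\#\text{free tips}+2\,\#\text{boundary segments}.$$
Each digon contributes $-2$ to (2) and creates two tokens. Hence
$$\sum_{f\text{ not a digon}}\bigl(w(f)-4\chi(f)\bigr)=0.\tag{3}$$

### 5.3 Interior faces

**Lemma 9.** *An interior disc face that is not a digon has $w\ge4$.*

*Proof.* First suppose it has no secondary token. If it has no tokens at all, then $w=d\ge4$. If it has $j\ge1$ primary tokens, then $d\ge\max(6,2j)$. So $w\ge4$ unless the face consists of three straights with one token each. But (T3) makes the number of tokens in such a face even.

Now suppose the face has a secondary token and $w\le3$. The number of corners is even, so it is $0$ or $2$.

A *run* is a sequence of consecutive straights in the face. All its regions have one colour. By (S1), a run between an inner region and $g$ must pass through $h$.

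*Claim: a run that starts and ends in the same region has two free tips in its interior.*

Pass to a shortest such subrun. If it has two straights, apply (W) and (T3). If it has more, (T2) gives an interior arc with no primary token. If that arc had a secondary token, the subrun, read cyclically, would lead from an inner region to $g$ without passing through $h$. So both tips at that arc are free. This proves the claim.

*No corners.* After $\tau$, the walk must pass through $h$ again before returning to $g$. So it splits into two closed runs, and the claim gives $w\ge4$.

*Two corners.* There is at most one free tip. By the claim, neither of the two runs between the corners repeats a region.

Consider a secondary token for which $\tau$ is a corner, leading to the inner region $i$. The run ending with $\sigma$ visits $h$ only at its end. So **this run contains no inner region**. Its first region is $g$ or lies entirely on the other side of $C$, and is therefore not adjacent to an inner region. It follows that the other run, which starts at $i$, is nonempty and passes through $k$ or $k'$. Let $\sigma'$ be its first straight.

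We show that the tip of $\sigma'$ next to $\tau$ is free. Otherwise it has a secondary token, by (T4). For that token, $i$ plays the role of $h$, and $h$ is inner by (S2). The regions $k,k'$ are adjacent to $h$ and differ from $i$. By (S1) and the colouring, both are inner for that token. This contradicts the statement in bold, applied to the second run.

Thus every secondary token determines a free tip. It is the one just found if $\tau$ is a corner, and the adjacent tip of $\tau$ if $\tau$ is a straight. Different tokens determine different tips. So there is exactly one secondary token and one free tip, and all other tips are primary.

If $\tau$ is a straight, its free tip touches the corner of $\zeta$ in the rib. By (T2), its other tip is not primary, a contradiction. If $\tau$ is a corner, (T2) shows that $\sigma,\sigma'$ are the only straights. The other corner then lies between two primary tips, contradicting (T4). ∎

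### 5.4 Boundary faces

A face that is not a disc contributes at least $w\ge0$ to (3). Its contribution is positive if it meets the boundary.

An arc that ends on the boundary borders neither a digon nor a rib. So a tip next to a boundary segment is free. It follows that a disc face with at least two boundary segments has $w\ge4$. Equality holds only if it has exactly two boundary segments and no other segments. Call such a face a *rectangle*.

Consider a disc face with one boundary segment. The rest of its boundary is a walk between the regions $r,s$ of one of our pairs. This walk has an odd number of corners. If it has three or more, then $w>4$.

Suppose it has one corner $\tau$. It also has a straight, since $r$ and $s$ are not adjacent. So there is a free tip next to the boundary segment, and $w\ge4$.

Suppose that $w=4$. After interchanging $r,s$ if necessary, the walk is a run starting at $r$, followed by $\tau$. Every tip except the first has a token. By (T3) and (T2), the run has one or two straights.

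The token next to $\tau$ is not secondary. Otherwise $s$ is inner by (S2), and there are two possibilities.

* The run has two straights. Then $r$ is joined to $g$ by a straight at a twist region other than $V$. By (W) and (S1), $r$ is neither $h$ nor inner. So $C$ misses $r,s$ and separates them, contradicting (R).
* The run has one straight, so $r=g$. Push $C$ across the first crossing of $V'$, so that it passes through a bigon of $D$ in place of $g$. The new circle misses $r,s$ and separates them, contradicting (R).

So the token is primary, and by (T2) the run is a single straight. Call such a face *tight*.

We have shown that every term of (3) is non-negative. Hence every term is zero, and every face meeting the boundary is a rectangle or is tight.

Suppose there is a tight face. Its corner $\tau$ lies on a cell at a long twist region, next to a digon corner. Cross the arc between $\tau$ and the boundary segment. On the other side, the cell continues with a straight. One tip of this straight is next to a boundary segment, so it is free. That tip touches the corner $\tau$, so the other tip is not primary, by (T2). The face containing this straight meets the boundary, but it is neither tight nor a rectangle. This is a contradiction.

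So every face meeting the boundary is a rectangle. The neighbours of a rectangle also meet the boundary. Since the annulus is connected, all faces are rectangles and there are no cells. This proves Lemma 8, Proposition 7 and the Theorem. ∎
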